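\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

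\begin{document}

\title[Chains of subgroups and irredundant generation]{Chains of subgroups and irredundant generation in groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m(G)$ be the largest size of an irredundant generating set of a group $G$. This invariant is bounded above by the length of $G$, which for a group of Lie type is at least quadratic in the rank. We prove that every finite simple group of Lie type of twisted rank $r$ over $\F_{p^f}$ satisfies
\[
m(G)=2r+\omega(f)+O(\log^{10}(2r)),
\]
where $\omega(f)$ is the number of distinct prime divisors of $f$. We obtain the corresponding formula for simple algebraic groups in every characteristic, both for generation by elements and for generation by connected subgroups.

The main term comes from a bound on the number of elements needed to generate an irreducible linear group, which is halved in the presence of an invariant form. The error term comes from a polylogarithmic bound on the length of chains of primitive linear groups.
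\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The \emph{length} $l(G)$ of a finite group $G$ is the number of steps in a longest chain of subgroups. One of its uses is to control generating sets. Call a generating set \emph{irredundant} if none of its proper subsets generates $G$, and write $m(G)$ for the largest size of such a set. Thus $m(G)$ is the least integer $m$ such that every generating set has a generating subset of size at most $m$. Deleting irredundant generators one at a time produces a chain of subgroups, so $m(G)\leqs l(G)$. For symmetric groups the two invariants are comparable: Cameron, Solomon and Turull \cite{CST} showed that $l(S_n)$ is about $\frac32 n$, and Whiston \cite{Whi} proved that $m(S_n)=n-1$.

For groups of Lie type the length is much larger. Solomon and Turull \cite{ST} proved that $l(G)=l(B)+r$ over sufficiently large fields of a given characteristic, where $B$ is a Borel subgroup and $r$ is the twisted rank. Burness, Liebeck and Shalev \cite{BLS} studied chains of connected subgroups in algebraic groups, and showed that a simple algebraic group of rank $r$ has length
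\begin{equation}\label{e:bls}
\dim B+r.
\end{equation}
Less has been published on $m(G)$. Whiston and Saxl \cite{WS} treated ${\rm L}_2(q)$. Building on work of Gill and Liebeck \cite{GL}, Harper \cite{Har} proved that a group of untwisted rank $r_0$ over $\F_{p^f}$ satisfies $m(G)\leqs 10^5(r_0+\omega(f))^{10}$, where $\omega(f)$ counts the distinct prime divisors of $f$. By a reduction to finite groups, Cohen and Vigdorovich \cite{CV} obtained polynomial bounds for complex reductive groups and compact Lie groups.

Our main result is an asymptotically exact analogue of Whiston's theorem for all the finite simple groups of Lie type. Throughout the paper, implied constants are absolute unless stated otherwise.

\begin{theorem}\label{t:fin}
Let $G$ be a finite simple group of Lie type over $\F_{p^f}$, of twisted rank $r$. Then
\[
2r+\omega(f)-2\leqs m(G)\leqs 2r+\omega(f)+O(\log^{10}(2r)).
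\]
\end{theorem}

As in the formula of Solomon and Turull, it is the twisted rank that appears. In terms of the natural module, the linear groups therefore behave differently from all the other classical groups.

\begin{corol}\label{c:cl}
Let $G$ be a finite simple classical group over $\F_{p^f}$ with natural module of dimension $n$. Then
\[
m(G)=\omega(f)+O(\log^{10}n)+\left\{\begin{array}{ll}
2n & \mbox{if $G$ is linear}\\
n & \mbox{if $G$ is unitary, symplectic or orthogonal.}
\end{array}\right.
\]
\end{corol}

The lower bound in Theorem \ref{t:fin} adapts a construction of Harper, which gives $m(G)\geqs 2r+\omega(f)$ for untwisted groups. Corollary \ref{c:cl} shows that for unitary groups one cannot read $r$ as the untwisted rank in this inequality.

Now let $G$ be a connected algebraic group over an algebraically closed field $K$. Write $m^0(G)$ for the largest size of an irredundant family of closed connected subgroups generating $G$. This is at most the length of $G$ in the sense of \cite{BLS}. If $K$ is not algebraic over a finite field, we also define $m(G)$, using finite sets that generate a dense subgroup. The next result should be compared with \eqref{e:bls}.

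\begin{theorem}\label{t:alg}
Let $G$ be a simple algebraic group of sufficiently large rank $r$, in any characteristic. Then
\[
2r\leqs m^0(G)\leqs 2r+O(\log^{10}r).
\]
If $K$ is not algebraic over a finite field, then the same bounds hold for $m(G)$.
\end{theorem}

Almost all the generators counted by these theorems are spent on making a subgroup irreducible. This part of the problem is settled by the following result.

\begin{theorem}\label{t:irr}
Suppose $X\subseteq \GL_n(K)$ generates an irreducible subgroup.
\begin{itemize}
\item[{\rm (i)}] Some subset of $X$ of size at most $2n-1$ generates an irreducible subgroup.
\item[{\rm (ii)}] If $X$ preserves a nondegenerate bilinear or sesquilinear form, then there is such a subset of size at most $n+3\log_2n$.
\end{itemize}
\end{theorem}

Part (i) is due to Blumenthal and First \cite{BF}, correcting a result of Laffey \cite{Laf}. We recover it in the course of proving (ii). Once irreducibility has been achieved, very few further generators are needed.

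\begin{theorem}\label{t:rel}
Let $G$ be one of the quasisimple groups $\SL_n(q)$, $\SU_n(q)$, $\Sp_n(q)$ or $\Omega^{\epsilon}_n(q)$, where $q=p^f$, and let $H$ be an absolutely irreducible subgroup. If $G=\la H,X\ra$, then $G=\la H,D\ra$ for some $D\subseteq X$ with
\[
|D|\leqs \omega(f)+O(\log^{10}n).
\]
\end{theorem}

The proof of Theorem \ref{t:rel} rests on a new bound for the length of chains. Recall that an irreducible subgroup of $\GL(V)$ is \emph{primitive} if it does not permute the summands in any nontrivial direct sum decomposition of $V$.

\begin{theorem}\label{t:chain}
Let $H_1<\cdots<H_t$ be closed primitive subgroups of $\GL_n(K)$ containing the scalars, where $n\geqs 2$. If $|H_i:H_i^0|\leqs 2^{n^3}$ for all $i$, then $t=O(\log^{10}n)$.
\end{theorem}

Chains of subfield subgroups show that some restriction on the component groups is necessary. Certain chains of positive-dimensional irreducible subgroups were bounded by Burness, Marion and Testerman \cite{BMT}. The idea of controlling the component groups in a chain by B\'ezout's theorem is taken from \cite{GL}, and that of recognising subfield subgroups by their invariant subspaces from Larsen and Pink \cite{LP}.

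The upper bounds are proved in Section \ref{s:proofs} and the lower bounds in Section \ref{s:low}. Apart from Theorem \ref{t:irr}, the upper bounds depend on the classification of finite simple groups. We do not determine $m(G)$ exactly, and we do not know whether the error terms can be replaced by constants. Nor do our methods address the growth of the depth in positive characteristic, which is left open in \cite{BLS}.

\section{Preliminaries}\label{s:prel}

Let $K$ be algebraically closed of characteristic $p\geqs 0$, let $V=K^n$ with $n\geqs 2$, and let $Z$ be the group of scalars in $\GL(V)$. Subalgebras contain the identity, and modules for algebraic groups are rational.

By a \emph{quasisimple} group $S$ we mean either a finite quasisimple group or a simple algebraic group over $K$. Set $\|S\|=|S/Z(S)|$, and let $d(S)$ be the least degree of a nontrivial projective representation of $S/Z(S)$ over $K$. We say that $S$ is \emph{standard} if it is algebraic, or if $S/Z(S)$ is alternating or of Lie type in characteristic $p$.

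A \emph{classical subgroup} of $\GL(N)$ is an irreducible group $\bC=\SL(N)$, $\Sp(N)$ or $\SO(N)$, or a finite group $(\bC^F)'$, where $F$ is a Steinberg endomorphism of $\bC$. In large dimension a classical subgroup is primitive. Moreover, $(\bC^F)'$ then preserves the same bilinear and quadratic forms as $\bC$, and these forms determine $\bC$. A subgroup of $\GL(N)$ is \emph{natural} if it is classical, or if it is an alternating group and $N$ is its fully deleted permutation module.

We begin by collecting some known facts.

\begin{lem}\label{l:facts}
There are absolute constants $d_0\geqs 5$ and $\delta>0$ such that the following hold for every quasisimple group $S$, with $d=d(S)$.
\begin{itemize}
\item[{\rm (i)}] If $S$ is not standard and $d\leqs n$, then $\|S\|\leqs \exp(O(\log^2n))$.
\item[{\rm (ii)}] If $S$ is finite, then $\Out(S/Z(S))$ is soluble of order $O(\log\|S\|)$.
\item[{\rm (iii)}] If $S$ is finite, simple and standard with $d\leqs d_0$, then each proper subgroup has order at most $|S|^{1-\delta}$.
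\item[{\rm (iv)}] If $S$ is standard and $d>d_0$, then each nontrivial irreducible module of dimension at most $2d$ has dimension $d$, and $S$ induces a natural group on it.
\item[{\rm (v)}] If $S$ is as in {\rm (iv)} and $N$ is a module with $\dim N<2d$, then the fixed spaces of $S$ on $N$ and on $N^*$ have codimension at most $d+O(1)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from the bounds of Landazuri and Seitz \cite{LaS}. For (ii) and (iii), see the tables of outer automorphism groups and minimal permutation degrees in \cite[Sections 5.1 and 5.2]{KL}. For (iv), see \cite[Section 5.4]{KL} in the case of groups of Lie type, and \cite{Jam,Wag} for the alternating groups and their covers.

In (v) we may assume that $N$ has exactly one nontrivial composition factor $N_0$, of dimension $d$. Since $S$ is perfect, $[N,S]$ has no trivial quotient. Its radical is therefore a trivial module of dimension at most $\dim H^1(S,N_0^*)$. This dimension is bounded, by \cite{JP} for the finite classical groups and by Shapiro's lemma for the alternating groups. The fixed space on $N^*$ is the annihilator of $[N,S]$, and the other assertion is dual. If $S$ is algebraic, then either $p=0$ and $N$ is completely reducible, or we may replace $S$ by a finite subgroup of the same type with the same fixed spaces.
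\end{proof}

A \emph{test subspace} is a subspace of one of the following three $\GL(V)$-modules: $\End(V)$, the space of bilinear forms on $V$, and the space of quadratic forms on $V$. For $H\leqs \GL(V)$, let $\widehat H$ be the intersection of the stabilisers of all the $H$-invariant test subspaces. This is a closed subgroup containing $HZ$, and $\widehat{H_1}\leqs \widehat{H_2}$ whenever $H_1\leqs H_2$.

\begin{lem}\label{l:bez}
The group $\widehat H$ has at most $2^{2n^2}$ connected components.
\end{lem}

\begin{proof}
The set of pairs $(g,g^{-1})$ with $g\in\widehat H$ is defined in affine $2n^2$-space by equations of degree at most $2$. Now apply B\'ezout's theorem (see \cite[Section 12.3]{Ful}).
\end{proof}

\begin{lem}\label{l:alg}
Let $H\leqs \GL(V)$ be irreducible. Then a chain of subalgebras of $\End(V)$ normalised by $H$ has at most $2\log_2n$ proper inclusions.
\end{lem}

\begin{proof}
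Let $A$ be such a subalgebra, with radical $J$. Then $JV$ is a proper $H$-invariant subspace, so $J=0$. As $H$ is transitive on the homogeneous components of $V|_A$, all the simple $A$-modules have the same dimension $a$ and the same multiplicity $b$ in $V$. Hence $\dim A=an/b$. If $A\subseteq A'$ and $a',b'$ are the corresponding numbers for $A'$, then $a$ divides $a'$ and $b'$ divides $b$. So each proper inclusion at least doubles the dimension.
\end{proof}

Let $\cP$ be the set of closed primitive subgroups of $\GL(V)$ containing $Z$, and let $H\in\cP$. By Clifford's theorem, normal subgroups of $H$ act homogeneously on $V$, so abelian normal subgroups are scalar. It follows that $H^0=ZE$ with $E$ semisimple, and that $C_H(E)=ZC$, where $C=C_H(E)\cap\SL(V)$ is finite.

The \emph{components} of $H$ are the simple factors of $E$ and the components of the finite group $C$. They commute with one another and are permuted by $H$. Each component $S$ acts homogeneously, with a nontrivial simple summand $W_S$, and a product of components acts homogeneously with simple summand $\bigotimes W_S$. In particular $\prod_S\dim W_S$ divides $n$, and there are at most $\log_2n$ components.

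Put $\beta=\exp(c\log^2n)$, where $c$ is an absolute constant to be fixed in the next proof. Call a component $S$ \emph{large} if it is algebraic or $\|S\|>\beta$, and let $T(H)$ be the product of the large components.

\begin{lem}\label{l:T}
For a suitable choice of $c$, the following hold for all $H\in\cP$.
\begin{itemize}
\item[{\rm (i)}] Every large component is standard.
\item[{\rm (ii)}] $|H:ZT(H)|\leqs \exp(O(\log^3n))\prod\log\|S\|$, where $S$ runs over the finite large components.
\item[{\rm (iii)}] If $H\leqs H_1\in\cP$, then $T(H)\leqs T(H_1)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $P$ be the Fitting subgroup of $C$. Its characteristic abelian subgroups are scalar, so it has class at most $2$ and $|P:Z(P)|\leqs n^2$. Thus $|P|\leqs n^3$ and $|\Aut(P)|\leqs\exp(O(\log^2n))$. Choose $c$ so that $\beta$ exceeds this bound, the bound in Lemma \ref{l:facts}(i), and $\lfloor\log_2n\rfloor!$. Then (i) holds.

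Let $L$ be the product of all the components. Since $C_C(F^*(C))=Z(F^*(C))$ is scalar, we have $C_H(PL)=Z$. Hence $H/ZL$ embeds in $\Aut(P)\times\Out(L)$, where on algebraic factors we only count algebraic automorphisms. The group $\Out(L)$ permutes the components, and the kernel of this action embeds in the product of their outer automorphism groups. Now Lemma \ref{l:facts}(ii) gives (ii). It also shows that every non-abelian composition factor of $H/ZT(H)$ has order at most $\beta$.

Consequently, in (iii) each large component of $H$ has trivial image in the finite group $H_1/ZT(H_1)$. Being perfect, it lies in $T(H_1)$.
\end{proof}

\begin{lem}\label{l:lie}
Let $n$ be sufficiently large, let $\Gamma$ be a classical subgroup of $\GL(V)$, and let $E\leqs\GL(V)$ be a nontrivial connected semisimple group. If $\Gamma$ stabilises $\Lie(E)\subseteq\End(V)$, then $\dim E>n^2/3$.
\end{lem}

\begin{proof}
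The stabiliser $L$ of $\Lie(E)$ contains $\Gamma Z$, so $L\in\cP$. It has an algebraic component since it contains $E$. By Lemma \ref{l:T}(iii), $\Gamma=T(\Gamma Z)$ lies in $T(L)$, so it projects nontrivially to $S/Z(S)$ for some component $S$ of $L$. Then
\[
n\geqs\dim W_S\geqs d(S)\geqs d(\Gamma)=n.
\]
Thus $S$ is the only component of $L$. It is therefore algebraic, and it is a classical subgroup by Lemma \ref{l:facts}(iv).

The $S$-module $\Lie(E)$ does not consist of scalars, so it has a nonzero weight. If $S=\SL(V)$, this weight has $n(n-1)$ conjugates under the Weyl group. Otherwise $\End(V)\cong V\otimes V$, and the weight is conjugate to $\varepsilon_1+\varepsilon_2$, $2\varepsilon_1$ or $\varepsilon_1$. In the last two cases, applying a root element for $\varepsilon_2-\varepsilon_1$ or $\varepsilon_2$, respectively, shows that $\varepsilon_1+\varepsilon_2$ is also a weight of $\Lie(E)$. This weight has $2k(k-1)$ conjugates, where $k=\lfloor n/2\rfloor$, and the result follows.
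\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:irr}}

We build the required subset in stages, at each stage enlarging a single composition factor of $V$.

In case (ii), let $\theta$ be the automorphism of $K$ associated with the form. For a module $M$, write $M^{\dagger}$ for its dual twisted by $\theta$, normalised so that $V^{\dagger}\cong V$. The functor $\dagger$ is exact and contravariant, it preserves dimensions, and it commutes with restriction to subgroups. We call $M$ \emph{self-dual} if $M^\dagger\cong M$. Note that a unitary group $\SU_n(q)$ is covered by taking $\theta:x\mapsto x^q$.

Let $Y\subseteq X$, and let $S$ be a composition factor of $V$ for $\la Y\ra$, of dimension $s<n$. Choose $D\subseteq X$ minimal such that $V$ has a composition factor $T$ for $\la Y,D\ra$ with $t=\dim T>s$ and with $S$ a composition factor of $T|_{\la Y\ra}$. Let $\ell\geqs 2$ be the composition length of $T|_{\la Y\ra}$.

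\begin{lem}\label{l:step}
With this notation, the following hold.
\begin{itemize}
\item[{\rm (i)}] If $T|_{\la Y\ra}$ has a composition factor other than $S$, then $|D|\leqs\ell$.
\item[{\rm (ii)}] In all cases, $|D|\leqs \ell+1$.
\item[{\rm (iii)}] If $S$ and $T$ are self-dual and $S$ has multiplicity one in $T|_{\la Y\ra}$, then $|D|\leqs\ell-1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $A$ be the subalgebra of $\End(T)$ generated by $Y$. For $D_1\subseteq D$, let $B(D_1)$ be the subalgebra generated by $A$ and $D_1$, so $B(D)=\End(T)$. By the minimality of $D$, if some $B(D_1)$-composition factor of $T$ involves $S$ and has dimension greater than $s$, then $D_1=D$.

We will use the following observation. Suppose $D_0\subseteq D$ and $U$ is a nonzero subspace of $T$. Then we can obtain a set $D_1$ with $B(D_1)U=T$ by adjoining at most $\ell-1$ elements of $D$ to $D_0$. Indeed, $B(D_1)U$ is a nonzero $A$-submodule. As long as it is proper, some element of $D$ does not preserve it, and adjoining this element increases its length over $A$.

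Take $U=gT$ for a nonzero element $g\in B(D_0)$. The equality $B(D_1)gT=T$ shows that $g$ is not in the radical of $B(D_1)$. Hence $g$ acts as a nonzero map on some $B(D_1)$-composition factor $T_1$ of $T$.

Let $A_0$ be a semisimple complement to the radical of $A$, and let $e$ be the central idempotent of $A_0$ corresponding to $S$.

In (i) we have $e\ne 1$, so $eT$ is not $B(D)$-invariant. Thus $g=(1-e)ze$ is nonzero for some $z\in A\cup D$, and we can take $|D_0|\leqs 1$. Both $e$ and $1-e$ are nonzero on $T_1$, so $T_1$ involves $S$ and another simple $A$-module. Therefore $D=D_1$ and $|D|\leqs \ell$.

For (ii) we may assume that $e=1$. Then $A_0\cong M_s(K)$ and $\End(T)=A_0\otimes C$, where $C\cong M_\ell(K)$ is the centraliser of $A_0$. Regard each $b\in\End(T)$ as an $s\times s$ matrix with entries in $C$. These entries lie in the algebra generated by $A_0$ and $b$. The entries of the elements of $A\cup D$ generate $C$, so two of them, say $c_1$ and $c_2$, do not commute. Put $g=c_1c_2-c_2c_1$, which lies in $B(D_0)$ for some $D_0$ with $|D_0|\leqs 2$. If $T_1$ were isomorphic to $S$ as an $A$-module, then $c_1$ and $c_2$ would act on it as scalars and $g$ would act as zero. So $T_1$ involves $S$ at least twice. Therefore $D=D_1$ and $|D|\leqs\ell+1$.

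For (iii) we argue as in Norton's irreducibility test. Take $D_0=\emptyset$ and $U=eT$. A $B(D_1)$-submodule involving $S$ contains $eT$, so it is equal to $T$. Thus no proper submodule involves $S$. Applying $\dagger$, we see that no proper quotient involves $S$ either. Hence $T$ is simple for $B(D_1)$, so $D=D_1$ and $|D|\leqs\ell-1$.
\end{proof}

Start with $Y=\emptyset$ and $S$ trivial, and repeatedly replace $(Y,S)$ by $(Y\cup D,T)$ until $S=V$. In case (i) of Lemma \ref{l:step} we have $|D|\leqs t-s+1\leqs 2(t-s)$. Otherwise $t=\ell s$, and $\ell+1\leqs 2(t-s)$ unless $(s,t)=(1,2)$. So
\begin{equation}\label{e:lin}
|D|\leqs 2(t-s),\quad\mbox{or}\quad (s,t)=(1,2)\mbox{ and }|D|\leqs 3.
\end{equation}
The second possibility can only occur at the first stage. Summing over the stages gives Theorem \ref{t:irr}(i).

For part (ii), set $\Phi(M)=\dim M$ if $M$ is self-dual, and $\Phi(M)=2\dim M$ otherwise. We claim that
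\begin{equation}\label{e:dual}
|D|\leqs\Phi(T)-\Phi(S),\quad\mbox{or}\quad t\geqs 2s\mbox{ and }|D|\leqs\Phi(T)-\Phi(S)+3.
\end{equation}
If $T$ is not self-dual, then $\Phi(T)-\Phi(S)\geqs 2(t-s)$ and we apply \eqref{e:lin}. In case (iii) of Lemma \ref{l:step} we have $|D|\leqs\ell-1\leqs t-s=\Phi(T)-\Phi(S)$. In the remaining cases $T$ is self-dual, and $T|_{\la Y\ra}$ involves either $S$ twice, or both $S$ and $S^\dagger\not\cong S$. Then $t\geqs 2s$ and $\ell\leqs t-2s+2$, so
\[
|D|\leqs t-2s+3\leqs \Phi(T)-\Phi(S)+3.
\]
This proves \eqref{e:dual}. At most $\log_2n$ stages have $t\geqs 2s$, and $\Phi(V)=n$. Summing over the stages completes the proof.

\subsection{Proof of Theorem \ref{t:chain}}

We first treat chains of quasisimple groups.

\begin{lem}\label{l:qs}
Let $S_1<\cdots<S_t$ be irreducible standard quasisimple subgroups of $\GL(W)$, where $\dim W\leqs n$. If $\|S_i\|\leqs 2^{n^3}$ whenever $S_i$ is finite, then $t=O(\log^2n)$.
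\end{lem}

\begin{proof}
The centres are scalar, so the groups $S_i/Z(S_i)$ form a strictly increasing chain in ${\rm PGL}(W)$. In particular, the integers $d(S_i)$ are non-decreasing and at most $n$.

Consider the terms with $d(S_i)\leqs d_0$. The algebraic ones have bounded dimension, so there are boundedly many. Among the finite ones, $\log\|S_i\|$ grows by a factor of at least $(1-\delta)^{-1}$ at each step, by Lemma \ref{l:facts}(iii), so there are $O(\log n)$ of them. We may therefore assume that $d(S_1)>d_0$.

Suppose $i<j$ and $d(S_j)\leqs\frac32d(S_i)$. We claim that $d(S_j)-d(S_i)=O(1)$. Let $L$ be the natural group corresponding to $S_j$, and let $R\leqs L$ be the quasisimple subgroup corresponding to $S_i$. An element of $S_j$ that centralises the perfect group $S_i$ modulo scalars centralises $S_i$, so it is a scalar. Hence
\begin{equation}\label{e:cent}
C_L(R)=Z(L).
\end{equation}
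Let $N$ be the natural module if $L$ is classical, and the permutation module if $L$ is alternating. Then $\dim N<2d(R)$. By Lemma \ref{l:facts}(v), the fixed spaces of $R$ on $N$ and $N^*$ have dimension at least $d(S_j)-d(S_i)-O(1)$.

Suppose these dimensions are sufficiently large. If $L$ is linear, then $R$ commutes with a transvection formed from a fixed vector and a fixed linear functional. If $L$ is another classical group, then $R$ fixes a totally singular $2$-space pointwise, so it commutes with a long root element. (When $L$ is finite, the fixed spaces are defined over the underlying finite field, so these elements can be chosen in $L$.) If $L$ is alternating, then $R$ has only one nontrivial orbit, since each such orbit contributes a nontrivial composition factor to $N$. So $R$ has at least three fixed points and it commutes with a $3$-cycle. Each conclusion contradicts \eqref{e:cent}, and the claim follows.

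Thus $d(S_i)$ takes $O(\log n)$ values. By Lemma \ref{l:facts}(iv), the terms with a given value $d$ yield a strictly increasing chain of natural subgroups of $\GL_d(K)$. Boundedly many of these are alternating or algebraic. For a finite classical subgroup, consider the field $\F_{p^e}$ generated by its traces. We have $e\leqs n^3$, and these fields increase along the chain, so $O(\log n)$ different fields occur. For each field there are boundedly many isomorphism types of classical subgroups of $\GL_d(K)$. So there are $O(\log n)$ terms for each value of $d$, as required.
\end{proof}

Now let $H_1<\cdots<H_t$ be as in Theorem \ref{t:chain}. Every finite component $S$ of every $H_i$ has $\|S\|\leqs 2^{n^3}$. By Lemma \ref{l:T}, the groups $T_i=T(H_i)$ are non-decreasing and $|H_i:ZT_i|\leqs\exp(O(\log^3n))$. So each value of $T_i$ occurs $O(\log^3n)$ times, and it suffices to show that there are $O(\log^7n)$ different values.

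Each $T_i$ acts homogeneously on $V$, and the dimension of its simple summand divides the corresponding dimension for $T_{i+1}$. This dimension therefore changes at most $\log_2n$ times. It remains to prove that a strictly increasing chain of groups $T_i$, all acting faithfully and irreducibly on the same space $W$, has length $O(\log^6n)$.

Assign a weight to each large component by setting
\[
w(S)=\left\{\begin{array}{ll}
\log\log\|S\| & \mbox{if $S$ is finite}\\
3\log n+\log\dim S & \mbox{if $S$ is algebraic.}
\end{array}\right.
\]
For $T=T_i$, put $\Psi(T)=\sum_S w(S)\log\dim W_S$, summed over the components $S$ of $T$. Then $0\leqs\Psi(T)=O(\log^2n)$.

Let $T<T^*$ be consecutive terms of the chain. For components $S$ of $T$ and $S^*$ of $T^*$, write $S\to S^*$ if $S$ projects nontrivially to $S^*/Z(S^*)$. In this case $w(S)\leqs w(S^*)$. Since $T$ is irreducible on $W=\bigotimes W_{S^*}$, it acts projectively and irreducibly on each factor. Therefore
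\[
W_{S^*}=\bigotimes_S W_{S,S^*},\qquad \dim W_S=\prod_{S^*}\dim W_{S,S^*},
\]
where $W_{S,S^*}$ is an irreducible projective $S$-module, of dimension greater than $1$ if and only if $S\to S^*$. It follows that
\[
\Psi(T^*)-\Psi(T)=\sum_{S\to S^*}(w(S^*)-w(S))\log\dim W_{S,S^*}\geqs 0.
\]

Call the step from $T$ to $T^*$ a \emph{merger} if $S_1\to S^*$ and $S_2\to S^*$ for two distinct components $S_1,S_2$ of $T$. If $S^*$ is finite, then $\|S_1\|\|S_2\|\leqs\|S^*\|$. If all three groups are algebraic, then $\dim S_1+\dim S_2\leqs\dim S^*$. If $S^*$ is algebraic and $S_1$ is finite, then $w(S_1)\leqs 3\log n$. In each case $w(S^*)-w(S_i)\geqs\log 2$ for some $i$. So a merger increases $\Psi$ by at least $(\log 2)^2$, and there are $O(\log^2n)$ mergers.

In any other step, each $S^*$ receives exactly one $S$, so the number of components does not decrease. It increases at most $\log_2n$ times between consecutive mergers. We can therefore divide the chain into $O(\log^3n)$ runs, within which every relation $\to$ is a bijection. In such a run, $S\to S^*$ implies that $S\leqs S^*$ and that $S$ is irreducible on $W_{S^*}$. A run is thus made up of at most $\log_2n$ non-decreasing chains of irreducible quasisimple groups, at least one of which grows at each step. By Lemma \ref{l:qs}, it has length $O(\log^3n)$. This completes the proof of Theorem \ref{t:chain}.

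\subsection{From irreducible to primitive subgroups}

Before we can apply Theorem \ref{t:chain}, we must eliminate systems of imprimitivity.

\begin{lem}\label{l:perm}
A nontrivial normal subgroup $N$ of a primitive permutation group of degree $k\leqs n$ has $\log|N|$ in a set depending only on $k$, which is a union of $O(\log^2n)$ intervals of length $O(\log^2n)$. In particular, an increasing chain of such subgroups of $\Sym(k)$ has length $O(\log^4n)$.
\end{lem}

\begin{proof}
By a theorem of Mar\'oti \cite[Theorem 1.1]{Mar}, a primitive group $P$ of degree $k$ either has order $\exp(O(\log^2k))$, or satisfies $(A_m)^s\leqs P\leqs S_m\wr S_s$ with $m\geqs 5$ and $k=\binom{m}{j}^s$ for some $1\leqs j\leqs m/2$. In the latter case $N$ contains $(A_m)^s$, with index at most $2^ss!$. Both $j$ and $s$ are at most $\log_2k$, and together with $k$ they determine $m$. The first assertion follows. The second holds because the order at least doubles at each step of a chain.
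\end{proof}

\begin{prop}\label{p:prim}
Let $H\leqs\GL(V)$ be irreducible, and suppose $\la H,X\ra$ is primitive. Then $\la H,D\ra$ is primitive for some $D\subseteq X$ with $|D|=O(\log^7n)$.
\end{prop}

\begin{proof}
By a \emph{system} for $H$ we mean a commutative subalgebra $R\ne K$ of $\End(V)$ normalised by $H$. As in Lemma \ref{l:alg}, $R$ is semisimple, and its primitive idempotents are the projections onto the summands of a system of imprimitivity. If $R$ is a minimal system, then $H$ permutes these idempotents primitively.

Let $\cR$ be the set of minimal systems for $H$. We will adjoin $O(\log^6n)$ elements of $X$ to obtain a group that normalises no member of $\cR$. Every system for the new group then properly contains a system for $H$, so the least dimension of a system has at least doubled. The proposition follows after at most $\log_2n$ repetitions.

Put $H_0=H$. Given $H_j$, let $\cR_j$ be the set of members of $\cR$ that it normalises. If $\cR_j\ne\emptyset$, choose $R_j\in\cR_j$ and an element $x_j\in X$ that does not normalise $R_j$, and put $H_{j+1}=\la H_j,x_j\ra$. The subalgebras $A_j$ generated by the sets $\cR_j$ form a descending chain normalised by $H$. By Lemma \ref{l:alg}, they take $O(\log n)$ values.

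Suppose $A_j=A\ne K$ for $a\leqs j\leqs b$. It suffices to show that $b-a=O(\log^5n)$. Let $\bar H_j$ be the group of automorphisms of $A$ induced by $H_j$. For $a\leqs j<b$, the subalgebra $R_j\subseteq A$ is normalised by $H_j$ but not by $H_{j+1}$. Hence $\bar H_a<\cdots<\bar H_b$.

By Lemma \ref{l:alg} again, $A$ is generated by members $Q_1,\ldots,Q_s$ of $\cR_b$, with $s\leqs 2\log_2n$. For $j\leqs b$, the group $H_j$ normalises each $Q_i$. Since it contains $H$, it permutes the primitive idempotents of $Q_i$ primitively. Let $N_{ij}$ be the permutation group induced on these idempotents by the centraliser of $Q_1,\ldots,Q_{i-1}$ in $H_j$. Then $N_{ij}$ is normal in a primitive group of degree at most $n$, it is non-decreasing in $j$, and $|\bar H_j|=\prod_i|N_{ij}|$. By Lemma \ref{l:perm}, $N_{ij}$ takes $O(\log^4n)$ values for each $i$. So $b-a=O(\log^5n)$, as required.
\end{proof}

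\subsection{From primitive to classical subgroups}

The next result applies to finite and algebraic groups simultaneously.

\begin{prop}\label{p:main}
Let $n$ be sufficiently large, let $\bG$ be an algebraic classical subgroup of $\GL(V)$, and let $\Gamma$ be either $\bG$ or a finite classical subgroup $(\bG^F)'$. Suppose $H\leqs\Gamma$ is irreducible and $\la H,X\ra$ is a dense subgroup of $\Gamma$. Then there is a subset $D\subseteq X$ of size $O(\log^{10}n)$ such that every closed subgroup $M$ with $\la H,D\ra\leqs M\leqs\Gamma$ satisfies one of the following:
\begin{itemize}
\item[{\rm (i)}] $M=\bG$;
\item[{\rm (ii)}] $M$ is finite and has a normal subgroup $(\bG^{F_M})'$, for some Steinberg endomorphism $F_M$ of $\bG$.
\end{itemize}
\end{prop}

\begin{proof}
We enlarge $H$ in three stages by adjoining elements of $X$. First, we use Proposition \ref{p:prim} to make $H$ primitive.

Second, as long as some $H$-invariant test subspace is not $\Gamma$-invariant, we adjoin an element that does not preserve it. Each such step strictly enlarges $\widehat H$. By Lemma \ref{l:bez} and Theorem \ref{t:chain}, there are $O(\log^{10}n)$ steps.

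Third, as long as $|HZ/Z|\leqs 2^{n^3}$ and $HZ\ne\Gamma Z$, we adjoin an element outside $HZ$. Theorem \ref{t:chain} again bounds the number of steps by $O(\log^{10}n)$.

If we reach $HZ=\Gamma Z$, then $H=\Gamma$ because $\Gamma$ is perfect, and we are done. Otherwise let $M$ be a closed subgroup of $\Gamma$ containing $H$, and set $L=MZ\in\cP$. Then $|L/Z|>2^{n^3}$, and every $L$-invariant test subspace is $\Gamma$-invariant.

\medskip
\noindent\emph{Step 1. Every nontrivial connected semisimple group $E\leqs\GL(V)$ normalised by $L$ is a classical subgroup.}

The subspace $\Lie(E)$ is invariant under $L$, hence under $\Gamma$, so $\dim E>n^2/3$ by Lemma \ref{l:lie}. As a normal subgroup of the primitive group $LE$, the group $E$ acts homogeneously. If it were reducible or not simple, then it would lie in $\SL_a\otimes\SL_b$ with $ab=n$ and $a,b\geqs 2$, which has dimension at most $n^2/4+2$. So $E$ is simple and irreducible. Since $\dim E\leqs d(E)^2$, we have $d(E)>n/2$, and Lemma \ref{l:facts}(iv) applies.

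\medskip
\noindent\emph{Step 2. $L$ has a normal classical subgroup.}

If $L^0\ne Z$, this follows from Step 1. Assume $L/Z$ is finite, and set $T=T(L)$. By Lemma \ref{l:T}(ii), since $n$ is large and there are at most $\log_2n$ components, some component $S$ has $\|S\|>2^{2n^2}$. An alternating group with a projective representation of degree at most $n$ has degree at most $n+2$, so $S$ is of Lie type in characteristic $p$.

By Steinberg's theorem, the $S$-module $W_S$ extends to the corresponding simply connected algebraic group. Thus $S$ lies in a simple algebraic group $\bS$ of the same type, contained in the subalgebra $\End(W_S)$ of $\End(V)$ spanned by $S$. The other components centralise this subalgebra. So $T$ stabilises $\Lie(\bS)$, and hence so does $\widehat T$.

Now $\widehat T$ contains $SZ$, so $\widehat T^0\ne Z$ by Lemma \ref{l:bez}. It is also normalised by $L$. Hence $L\widehat T\in\cP$, and $\widehat T^0=ZE$ with $E$ nontrivial, semisimple and normalised by $L$. By Step 1, $E$ is a classical subgroup. Since $E$ stabilises $\Lie(\bS)$, Lemma \ref{l:lie} gives $\dim\bS>n^2/3$. So $\bS$ has classical type and large rank, and $d(S)=d(\bS)>n/2$. Therefore $S$ is irreducible on $V$, and it is a classical subgroup by Lemma \ref{l:facts}(iv). It is the only component of $L$, so it is normal.

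\medskip
\noindent\emph{Step 3. Conclusion.}

Let $S$ be the normal classical subgroup of $L$. As $S$ is perfect, it lies in $M$, so it preserves every bilinear or quadratic form preserved by $\bG$. Conversely, the $S$-invariant bilinear forms make up an $L$-invariant test subspace of dimension at most $1$, and so do the $S$-invariant quadratic forms. The perfect group $\Gamma$ stabilises these subspaces, so it fixes them pointwise, and hence so does $\bG$. Thus $S$ and $\bG$ preserve the same forms. It follows that $S=\bG$, or that $S=(\bG^{F_M})'$ for some $F_M$. In the latter case $M$ is finite, as $S$ is finite and irreducible.
\end{proof}

\subsection{Proofs of Theorems \ref{t:fin} and \ref{t:rel}}

Let $G=(\bG^F)'$ be a finite simple group of Lie type over $\F_{p^f}$, where $\bG$ is now a simple adjoint group over $\bar{\F}_p$. Say that a subgroup $M\leqs\bG$ is of \emph{subfield type} if
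\[
(\bG^{F_M})'\leqs M\leqs\bG^{F_M}
\]
for some Steinberg endomorphism $F_M$ such that $(\bG^{F_M})'$ is simple. We use two standard facts from \cite[Section 2.5]{GLS}. The normaliser of $(\bG^{F_M})'$ in $\bG$ is $\bG^{F_M}$, and every Steinberg endomorphism centralising $(\bG^{F_M})'$ is a power of $F_M$.

\begin{lem}\label{l:field}
Suppose $G=\la H,X\ra$ and every subgroup of $G$ containing $H$ is of subfield type. Then $G=\la H,D\ra$ for some $D\subseteq X$ with $|D|\leqs\omega(f)+1$.
\end{lem}

\begin{proof}
We have $F=F_H^a$ for some $a$, and comparing field sizes shows that $a$ divides $2f$. For each prime divisor $\ell$ of $a$, choose $x_\ell\in X$ that is not fixed by $F_H^{a/\ell}$, and let $M$ be generated by $H$ and these elements. Then $F_M=F_H^b$ for some $b$. Since $F$ is a power of $F_M$, the integer $b$ divides $a$. By the choice of the $x_\ell$, it divides no $a/\ell$. So $b=a$ and $M=G$.
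\end{proof}

\begin{lem}\label{l:bdd}
If $G$ has bounded rank, then $m(G)\leqs\omega(f)+O(1)$, where the constant depends on the bound for the rank.
\end{lem}

\begin{proof}
We apply the results of Larsen and Pink \cite[Theorems 0.5, 0.6 and Section 3]{LP}. They provide a representation $\rho$ of $\bG$, whose degree depends only on the root system, with two properties. A finite subgroup with the same invariant subspaces as $\bG$ under $\rho$ is of subfield type; and $G$ has the same invariant subspaces as $\bG$ if $|G|$ exceeds a constant depending only on the root system.

We may assume that $|G|$ is this large. A generating set $X$ of $G$ has a subset $Y$, of size at most $(\deg\rho)^2$, such that $\rho(Y)$ and $\rho(X)$ generate the same algebra. Every subgroup of $G$ containing $Y$ is then of subfield type, so Lemma \ref{l:field} applies.
\end{proof}

For bounded $n$, Theorem \ref{t:rel} follows from Lemma \ref{l:bdd}. For large $n$ we apply Proposition \ref{p:main} over $\bar\F_p$. After adjoining $O(\log^{10}n)$ elements of $X$ to $H$, every overgroup has image of subfield type in the adjoint group. Lemma \ref{l:field} now completes the proof, because a subset of a quasisimple group generates it if and only if it does so modulo the centre.

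Next consider the upper bound in Theorem \ref{t:fin}. By Lemma \ref{l:bdd}, we may assume that $G=\Gamma/Z(\Gamma)$, where $\Gamma$ is a classical subgroup of $\GL_n(\bar\F_p)$ and $n$ is large. (Here we regard $\Omega_{2r+1}(2^f)$ as $\Sp_{2r}(2^f)$.) Lift a generating set of $G$ to a generating set $X$ of $\Gamma$.

If $\Gamma$ is linear, then $n=r+1$ and we apply Theorem \ref{t:irr}(i). Otherwise $n\leqs 2r+2$ and we apply Theorem \ref{t:irr}(ii). In both cases, some subset of $X$ of size at most $2r+O(\log r)$ generates an absolutely irreducible subgroup. By Theorem \ref{t:rel}, a further $\omega(f)+O(\log^{10}r)$ elements of $X$ suffice to generate $\Gamma$.

This proves the upper bound. Together with Proposition \ref{p:low} below, it gives Theorem \ref{t:fin} and Corollary \ref{c:cl}.

\subsection{Proof of Theorem \ref{t:alg}}

The invariants $m^0(G)$ and $m(G)$ are unchanged by isogenies, so we may assume that $G$ is a classical subgroup of $\GL(V)$. Let $X$ generate a dense subgroup of $G$. By Theorem \ref{t:irr} and Proposition \ref{p:main}, there is a subset $Y\subseteq X$ with
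\[
|Y|\leqs 2r+O(\log^{10}r)
\]
such that $\la Y\ra$ is irreducible and every proper closed subgroup of $G$ containing $Y$ is finite.

Suppose first that $X$ is the union of a generating family of closed connected subgroups. For each element of $Y$, choose a member of the family containing it. The chosen subgroups generate a nontrivial closed connected group containing $Y$, which must be $G$. This gives the upper bound for $m^0(G)$.

Now suppose $X$ is finite. We claim that $\la Y,x\ra$ is infinite, and hence dense, for some $x\in X$. If not, then $p>0$ by Proposition \ref{p:main}, and we may assume that $\la Y\ra\leqs\GL_n(k)$, where $k=\bar\F_p\subseteq K$. A finite irreducible subgroup of $\GL_n(K)$ is realisable over $k$, so its $k$-span has dimension $n^2$ over $k$. Applying this to $\la Y\ra$ and to $\la Y,x\ra$ shows that $x\in\GL_n(k)$ for all $x\in X$. But then $\la X\ra$ is finite, which is a contradiction. This gives the upper bound for $m(G)$. The lower bounds are proved in the next section.

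\section{Lower bounds}\label{s:low}

We finish by constructing large irredundant generating sets. We follow the idea in \cite{Har} of combining root elements with toral elements defined over different subfields.

First let $G$ be a simple algebraic group of rank $r$, with maximal torus $T$ and simple roots $\Pi$. The $2r$ root subgroups $U_\alpha$ with $\alpha\in\pm\Pi$ generate $G$. If one is omitted, then $T$ and the others lie in a proper parabolic subgroup. So $m^0(G)\geqs 2r$.

If $K$ is not algebraic over a finite field, choose $t\in T$ generating a dense subgroup of $T$, and a nontrivial element $u_\alpha\in U_\alpha$ for each $\alpha\in\pm\Pi$. These elements generate a dense subgroup of $G$, and any subset that does so contains every $u_\alpha$. Hence $m(G)\geqs 2r$, which completes the proof of Theorem \ref{t:alg}.

\begin{prop}\label{p:low}
Let $G$ be a finite simple group of Lie type over $\F_{p^f}$, of twisted rank $r$. Then $m(G)\geqs 2r+\omega(f)-2$.
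\end{prop}

\begin{proof}
The bound is trivial for $\Sp_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ and ${}^2F_4(2)'$. In the other cases we may replace $G$ by the corresponding quasisimple group of simply connected type.

Write $f=ef_1\cdots f_k$, where $e$ is the $\{2,3\}$-part of $f$ and the $f_i$ are powers of distinct primes greater than $3$. Then $k\geqs\omega(f)-2$. For each multiple $c$ of $e$ dividing $f$, let $G(c)\leqs G$ be the standard subgroup of the same twisted type over $\F_{p^c}$. Write $T(c)$ for its Cartan subgroup and $U_\alpha(c)$ for its root subgroups. Let $\Pi$ be the set of $r$ simple roots of the twisted root system, and put
\[
X=\bigcup_{\alpha\in\pm\Pi}U_\alpha(e)\ \cup\ \bigcup_{i=1}^kT(ef_i).
\]

We claim that $X$ generates $G$. For $\alpha\in\pm\Pi$, the group $U_\alpha(f)$ has a $T(f)$-invariant normal series with at most three factors. Each factor can be identified with the additive group of a field $\F_{p^{jf}}$, where $j\leqs 3$, in such a way that $U_\alpha(e)$ induces the subfield $\F_{p^{je}}$. Moreover, $T(ef_i)$ acts on this factor through multiplication by a subgroup of index at most $3$ in $\F_{p^{jef_i}}^{\times}$ (see \cite[Sections 2.3 and 2.4]{GLS}). Since $f_i\geqs 5$, such a subgroup generates the field $\F_{p^{jef_i}}$. These fields and $\F_{p^{je}}$ together generate $\F_{p^{jf}}$. So $\la X\ra\cap U_\alpha(f)$ covers every factor of the series, and $\la X\ra$ contains $U_\alpha(f)$ for all $\alpha\in\pm\Pi$. The claim follows.

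If we omit $U_\alpha(e)$ from the union defining $X$, then the remaining sets lie in a proper parabolic subgroup. If we omit $T(ef_i)$, then they lie in $G(f/f_i)$. Thus a generating subset of $X$ must contain, for each of the $2r+k$ sets in the union, an element belonging to none of the others. In particular, an irredundant generating subset of $X$ has size at least $2r+k$.
\end{proof}

\end{document}
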